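\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\sa}{\mathsf{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sym}{Sym}

\title{Monotone and stable plethysms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
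We prove that the stable sequences of plethysm coefficients found by Law and Okitani are weakly increasing, as conjectured by them and, in a special case, by Bessenrodt, Bowman and Paget. We also compute the limits, with a sharp bound on when they are reached. More generally, we settle the monotonicity conjecture of Paget and Wildon, and we give a necessary and sufficient condition for boundedness, and a criterion for stability, when rows and columns grow in an arbitrary direction.
\end{abstract}

\maketitle

\section{Introduction}

The plethysm coefficient $a^\nu_{\lambda,\mu}$ is the multiplicity of the Schur function $s_\nu$ in $s_\lambda\circ s_\mu$. No combinatorial rule for these numbers is known \cite[Problem 9]{Sta}, but a good deal can be said about how they vary as the partitions grow. Carr\'e and Thibon \cite{CT} and Brion \cite{Bri} found families of sequences which \emph{stabilise}, that is, are eventually constant. When $\mu$ is fixed and only the rows of $\nu$ and $\lambda$ are lengthened, the stable directions are described by work of Sam and Snowden \cite[\S4.3]{SS} and Paradan \cite{Par} on a conjecture of Stembridge \cite{Ste}.

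This paper concerns sequences in which rows and columns grow together. We write $\alpha+\beta$ for the partwise sum of two partitions, $\alpha\sqcup\beta$ for the union of their parts, $\alpha'$ for the conjugate and $\ell(\alpha)$ for the length. For skew shapes $\sigma,\tau,\rho$ we put $a^\sigma_{\tau,\rho}:=\langle s_\tau\circ s_\rho,s_\sigma\rangle$. In a skew shape $\gamma/\alpha$ we always assume $\alpha\subseteq\gamma$, and operations that add boxes are applied to $\gamma$.

\begin{definition}[\cite{LO2}]
Let $m\in\N$ and $0\le l\le m$. For $j\in\N_0$, put $\sigma^{l,m}\{j\}:=(\sigma+(lj))\sqcup((m-l)^j)$. Let $\tau^{l,m}[j]$ be $\tau+(j)$ if $m-l$ is even and $\tau\sqcup(1^j)$ if $m-l$ is odd. Set
\[ \sa_{l,m}(\sigma,\tau):=\big(a^{\sigma^{l,m}\{j\}}_{\tau^{l,m}[j],(m)}\big)_{j\in\N}. \]
\end{definition}

Law and Okitani proved that these sequences stabilise \cite[Theorem 1.3]{LO2}, extending their result for $(l,m)=(1,2)$ in \cite{LO1}. That case was suggested by a conjecture of Bessenrodt, Bowman and Paget \cite[Conjecture 1.2]{BBP}, which they generalised as follows.

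\begin{conjecture}[{\cite[Conjecture 4.2]{LO2}}]\label{conj:LO}
For all partitions $\nu$ and $\lambda$, the sequence $\sa_{l,m}(\nu,\lambda)$ is weakly increasing.
\end{conjecture}

Paget and Wildon \cite{PW} later proved stability, with explicit bounds, for a much larger class of sequences. They left monotonicity open, and conjectured it for their whole class. Our first theorem proves Conjecture~\ref{conj:LO}, for skew shapes as well.

\begin{theorem}\label{thm:mono}
For all skew shapes $\sigma,\tau$ and all $0\le l\le m$, the sequence $\sa_{l,m}(\sigma,\tau)$ is weakly increasing. If $\tau$ is non-empty, this remains true when the term with $j=0$ is included.
\end{theorem}

The second theorem finds the limit, which was asked for in \cite[Question 4.1]{LO2}. We use plethystic notation in two alphabets $X$ and $Z$, and write $H:=\sum_{k\ge0}h_k$ and $x_+:=\max(x,0)$. For $l\ge1$ let
\[ T:=X+Z+XZ,\qquad Q:=\sum_{\substack{k\ge0,\ 0\le i\le l+k\\ \max(i,k)\ge2}}h_i[X]\,h_k[Z]. \]

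\begin{theorem}\label{thm:limit}
Let $1\le l\le m$, $p:=m-l$, $\lambda\vdash n\ge1$ and $\nu\vdash mn$. If $p>0$, assume that $\ell(\nu)\le n$, since otherwise every term is zero. Put
\[ \theta:=\big((\nu_2-p)_+,(\nu_3-p)_+,\dotsc\big),\qquad \eta:=\big((p-\nu_n)_+,\dotsc,(p-\nu_1)_+\big), \]
and let $\xi$ be obtained by deleting the first row of $\lambda$ if $p$ is even, or of $\lambda'$ if $p$ is odd. Then
\[ \lim\sa_{l,m}(\nu,\lambda)=\big\langle H[Q]\,s_\xi[T+Q],\ s_\theta[X]\,s_\eta[Z]\big\rangle, \]
and the $j$th term equals the limit whenever
\[ n+j\ \ge\ D:=\big\lfloor\tfrac12\big(|\theta|+|\eta|+|\xi|+\theta_1+\eta_1+\xi_1\big)\big\rfloor. \]
For each such $(l,m)$ with $m\ge2$, there are infinitely many $(\nu,\lambda)$ for which $D$ cannot be replaced by $D-1$.
\end{theorem}

The formula involves no cancellation, and depends on $m$ only through $\theta$, $\eta$ and $\xi$. For $l=0$, see Remark~\ref{rmk:zero}. To state our general results we use the language of \cite{PW}.

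\begin{definition}\label{def:signed}
A \emph{signed weight} is a pair $\kappa=(\kappa^-,\kappa^+)$ of partitions. Put $|\kappa|:=|\kappa^-|+|\kappa^+|$ and
\[ \sigma\oplus j\kappa:=\big(\sigma\sqcup(j\kappa^-)'\big)+j\kappa^+. \]
A partition is \emph{$\kappa$-large} if it contains a rectangle with $\ell(\kappa^+)$ rows and $\ell(\kappa^-)$ columns. For a non-empty skew shape $\rho$ and signed weights $\kappa,\pi$ with $|\kappa|=|\pi||\rho|>0$, set
\[ \sa^\kappa_{\pi,\rho}(\sigma,\tau):=\big(a^{\sigma\oplus j\kappa}_{\tau\oplus j\pi,\,\rho}\big)_{j\in\N_0}. \]
\end{definition}

Consider semistandard signed $\rho$-tableaux with $\ell(\kappa^-)$ negative letters available. The \emph{sign} of such a tableau is $-1$ raised to its number of negative entries. We call $\kappa$ \emph{maximal of shape $\rho$, size $R$ and sign $\varepsilon$} if the following two conditions hold.
\begin{itemize}
\item It is the total weight of $R$ distinct tableaux of sign $\varepsilon$.
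\item It is maximal in the dominance order, negative letters being read first, among the total weights of multisets of $R$ tableaux in which no tableau of sign $\varepsilon$ is repeated.
\end{itemize}
This includes the strongly maximal signed weights of \cite{PW}, and the weights of the maximal tableau families in Wildon's question \cite[Question 4.3]{LO2}.

\begin{theorem}\label{thm:PW}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\kappa$ be maximal of shape $\rho$, size $R$ and sign $\varepsilon$. Let $\pi=(\emptyset,(1^R))$ if $\varepsilon=1$, and $\pi=((1^R),\emptyset)$ if $\varepsilon=-1$. Then $\sa^\kappa_{\pi,\rho}(\sigma,\tau)$ is weakly increasing for all skew shapes $\sigma,\tau$.
\item Let $\kappa$ be any signed weight, $\rho=\mu/\mu_\star$, $\lambda\vdash n\ge1$, and $\nu$ a partition. Let $\lambda^{(j)}$ be $\lambda$ or $\lambda'$ according as $j|\kappa^-|$ is even or odd. Then $a^{\nu\oplus nj\kappa}_{\lambda^{(j)},\,\rho\oplus j\kappa}$ is weakly increasing for $j\ge\ell(\kappa^+)$, and for all $j\ge0$ if $\mu$ and $\nu$ are $\kappa$-large.
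\end{enumerate}
\end{theorem}

This settles \cite[Conjecture 1.3]{PW}. The conjecture holds for the sequences of \cite[Theorem 1.2]{PW} by (i). For those of \cite[Theorem 1.1]{PW} it holds with the proviso in (ii), and Example~\ref{ex:inner} shows that a proviso is needed.

Finally we allow $\kappa$ and $\pi$ to be arbitrary. For $i\in\{0,1\}$ and $j\in\N_0$, define
\[ F_i:=\sum_{|\zeta|\equiv i\ (\mathrm{mod}\ 2)}s_{\zeta'}[Y]\,(s_\zeta^\perp s_\rho)[X],\qquad
b_j:=\big\langle s_{j\pi^-}[F_1]\,s_{j\pi^+}[F_0],\ s_{j\kappa^-}[Y]\,s_{j\kappa^+}[X]\big\rangle, \]
where $s_\zeta^\perp$ is adjoint to multiplication by $s_\zeta$. The single sequence $(b_j)$ governs all the sequences $\sa^\kappa_{\pi,\rho}(\sigma,\tau)$.

\begin{theorem}\label{thm:class}
Let $\rho,\kappa,\pi$ be as in Definition~\ref{def:signed}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $b_j=0$ for all $j\ge1$, then every $\sa^\kappa_{\pi,\rho}(\sigma,\tau)$ is eventually zero.
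\item If $b_j\le1$ for all $j$, and $b_k=1$ for some $k\ge1$, then every $\sa^\kappa_{\pi,\rho}(\sigma,\tau)$ is eventually periodic with period dividing $k$. Not all of them are eventually zero.
\item If $b_j\ge2$ for some $j$, then $\sa^\kappa_{\pi,\rho}(\nu,\lambda)$ is unbounded for some partitions $\nu,\lambda$.
\item If $b_1>0$, then there is a $J$, depending only on $\rho,\kappa,\pi$, such that every $\sa^\kappa_{\pi,\rho}(\sigma,\tau)$ is weakly increasing for $j\ge J$.
\end{enumerate}
In particular, when $b_1>0$, all the sequences $\sa^\kappa_{\pi,\rho}(\sigma,\tau)$ stabilise if and only if $b_j=1$ for all $j$.
\end{theorem}

If $\kappa^-=\pi^-=\emptyset$, then $b_j=a^{j\kappa^+}_{j\pi^+,\rho}$, and we recover the criterion of \cite{SS,Par}. The condition $b_1>0$ corresponds to the positivity in Stembridge's definition of stability, and it holds for every maximal signed weight. Thus Theorem~\ref{thm:class} replaces the sufficient condition of \cite[Theorem 1.2]{PW} by an exact one, although it gives no explicit bound for the onset of stability. One cannot take $J=0$ in (iv), even for large partitions (Example~\ref{ex:dip}).

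Our starting point is the classical device of multiplying by a highest weight vector \cite{Bri,SS,dBPW}, which we use for a general linear Lie superalgebra. Section~\ref{sec:prelims} sets this up. The theorems are proved in Sections~\ref{sec:mono}--\ref{sec:class}, and Section~\ref{sec:qs} contains examples and questions.

\section{Preliminaries}\label{sec:prelims}

We refer to \cite{Mac} for symmetric functions and to \cite{CW} for Lie superalgebras. For $p\in\N_0$, a partition $\nu$ is determined by
\[ \wt_p(\nu):=\big(\nu'_1,\dotsc,\nu'_p\mid(\nu_1-p)_+,(\nu_2-p)_+,\dotsc\big). \]
We identify a signed weight $\kappa$ with $(\kappa^-\mid\kappa^+)$.

\begin{lemma}\label{lem:wt}
Let $p=\ell(\kappa^-)$. The equation
\begin{equation}\label{eq:wt}
\wt_p(\nu\oplus j\kappa)=\wt_p(\nu)+j\kappa
\end{equation}
holds for $j\ge\ell(\kappa^+)$. It holds for all $j\ge0$ if $\nu$ is $\kappa$-large, or if $\kappa=\wt_p(\mu)$ for a partition $\mu$.
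\end{lemma}

\begin{proof}
We may assume $p,j\ge1$. Joining $(j\kappa^-)'$ adds $j\kappa^-$ to the first $p$ columns and changes no others. In each of the three cases, column $p$ then has length $\nu'_p+j\kappa^-_p\ge\ell(\kappa^+)$. So the boxes of $j\kappa^+$ are all added to the right of column $p$.
\end{proof}

Let $V$ be a complex superspace with ordered basis $y_1,\dotsc,y_p,x_1,\dotsc,x_N$, where the $y_i$ are odd and the $x_k$ are even. Schur functors $\bS^\nu$ are taken in the category of superspaces. They multiply and compose as Schur functions do, and they satisfy the Cauchy formula. We use the following theorem of Berele--Regev \cite{BR} and Sergeev \cite{Ser}; see \cite[Chapter 3]{CW}.

\begin{theorem}\label{thm:BR}
The $\gl(V)$-module $\bS^\nu V$ is zero if $\nu_{N+1}>p$. Otherwise it is simple, with highest weight $\wt_p(\nu)$ for the upper triangular Borel subalgebra. For any skew shape $\rho$, the module $\bS^\rho V$ has a basis of weight vectors indexed by semistandard signed $\rho$-tableaux, with parity given by sign.
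\end{theorem}

Fix $\rho,\kappa,\pi$ as in Definition~\ref{def:signed}. Put $p=\ell(\kappa^-)$ and $r=\ell(\pi^-)$, and take
\[ N\ge L:=\max\big(\ell(\kappa^+),\ell(\pi^+)\big). \]
Let $U$ have an ordered basis $u_1,u_2,\dotsc$ consisting of $r$ odd vectors followed by $N$ even vectors. Write
\[ \fg:=\gl(V)\oplus\gl(U)=\fg_{-1}\oplus\fg_0\oplus\fg_1, \]
where $\fg_0$ is the even part and $\fg_1$ is spanned by the matrix units sending an even basis vector to an odd one. The strictly upper triangular subalgebra is $\fn=\fn_0\oplus\fg_1$, with $\fn_0\subseteq\fg_0$. Given $\sigma=\gamma/\alpha$ and $\tau=\delta/\beta$, define
\[ W:=\bS^\rho V,\qquad E:=W\otimes U=E_0\oplus E_1,\qquad A:=\Sym(E),\qquad M:=A\otimes\bS^\alpha V\otimes\bS^\beta U. \]
Here $E_0$ and $E_1$ are the even and odd parts of $E$, so $A=\Sym(E_0)\otimes\bigwedge E_1$. The algebra $\fg$ acts on $A$ by superderivations, and $M$ is a free module of finite rank over the polynomial ring $\Sym(E_0)$. We write $M^{\fn}[\omega]$ for the space of vectors of weight $\omega$ killed by $\fn$. Let $d$ be the weight $(\kappa,\pi)$ of $\fg$.

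\begin{lemma}\label{lem:model}
Choose $N$ with $\gamma_{N+1}\le p$ and $\delta_{N+1}\le r$, and let $\omega=(\wt_p(\gamma),\wt_r(\delta))$. Then
\[ a^{\sigma\oplus j\kappa}_{\tau\oplus j\pi,\,\rho}=\dim M^{\fn}[\omega+jd] \]
whenever \eqref{eq:wt} holds for both $(\gamma,\kappa)$ and $(\delta,\pi)$. In particular, this is so for $j\ge L$.
\end{lemma}

\begin{proof}
We have $A=\bigoplus_\lambda\bS^\lambda W\otimes\bS^\lambda U$. So $M$ is a direct sum of simple modules, and a non-zero module $\bS^{\tilde\gamma}V\otimes\bS^{\tilde\delta}U$ occurs in it with multiplicity
\[ \sum_\lambda\langle(s_\lambda\circ s_\rho)s_\alpha,s_{\tilde\gamma}\rangle\langle s_\lambda s_\beta,s_{\tilde\delta}\rangle=a^{\tilde\gamma/\alpha}_{\tilde\delta/\beta,\,\rho}. \]
Each simple summand has exactly one line killed by $\fn$. Now take $\tilde\gamma=\gamma\oplus j\kappa$ and $\tilde\delta=\delta\oplus j\pi$, and apply Theorem~\ref{thm:BR}.
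\end{proof}

\section{Proofs of Theorems~\ref{thm:mono} and~\ref{thm:PW}}\label{sec:mono}

The idea is to give the first basis vectors of $U$ the same parity as the tableaux in the family. The highest weight vector of the family then becomes an ordinary polynomial, and so is not a zero divisor.

\begin{proof}[Proof of Theorem~\ref{thm:PW}\textup{(i)}]
Let $w_1,\dotsc,w_R\in W$ be the basis vectors indexed by $R$ distinct tableaux of sign $\varepsilon$ and total weight $\kappa$. By the choice of $\pi$, the vectors $u_1,\dotsc,u_R$ have the same parity as the $w_a$. Hence the $w_a\otimes u_b$ are linearly independent elements of $E_0$, and
\[ t:=\det(w_a\otimes u_b)_{1\le a,b\le R} \]
is a non-zero element of $\Sym(E_0)$ of weight $d$.

A strictly upper triangular matrix unit of $\gl(U)$ either kills all of $u_1,\dotsc,u_R$, or replaces one column of the determinant by an earlier one. In both cases it kills $t$. By the Cauchy formula, $t$ therefore lies in a $\gl(V)$-module isomorphic to $\bS^{(1^R)}W$ if $\varepsilon=1$, and to $\bS^{(R)}W$ if $\varepsilon=-1$. The weights of this module are the total weights of the multisets of $R$ tableaux in which no tableau of sign $\varepsilon$ is repeated. Adding a positive root to $\kappa$ gives a weight that strictly dominates $\kappa$, so by maximality the result is not among them. Thus $\fn t=0$.

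It follows that multiplication by $t$ maps $M^\fn[\omega+jd]$ to $M^\fn[\omega+(j+1)d]$. This map is injective because $M$ is free over $\Sym(E_0)$.

Since $t$ is a highest weight vector in $A$, we have $\kappa=\wt_p(\mu)$ for some partition $\mu$. Moreover, every partition is $\pi$-large. By Lemma~\ref{lem:wt}, we may apply Lemma~\ref{lem:model} for all $j\ge0$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Let $p=m-l$ and $\kappa=((1^p),(l))$. This is the highest weight of $\bS^{(m)}V$, attained by $y_1\cdots y_px_1^l$. So $\kappa$ is maximal of shape $(m)$, size $1$ and sign $(-1)^p$. For the corresponding $\pi$ we have $\tau^{l,m}[j+1]=\tau^{l,m}[j]\oplus\pi$.

Write $\sigma=\gamma/\alpha$. Suppose that $\tau^{l,m}[j]$ is non-empty and that the $j$th term is non-zero. It suffices to show that
\[ \gamma^{l,m}\{j+1\}=\gamma^{l,m}\{j\}\oplus\kappa, \]
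for then Theorem~\ref{thm:PW}(i) shows that the next term is at least as large. This is clear if $l=0$, so let $l\ge1$. Every constituent of $s_{\tau^{l,m}[j]}\circ s_{(m)}$ occurs in a positive power of $s_{(m)}$, and so has first part at least $m$. Hence $\gamma^{l,m}\{j\}$ has first part at least $m>p$. That part must be $\gamma_1+lj$, and the equation follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PW}\textup{(ii)}]
We first show that
\begin{equation}\label{eq:add}
a^\nu_{\lambda,\rho}\le a^{\nu+n\zeta}_{\lambda,\rho+\zeta}\qquad\text{for every partition }\zeta.
\end{equation}
For $\mu_\star=\emptyset$ this is known \cite{Bri,dBPW}, and the same idea works in general. Take $V$ and $U$ purely even and of large dimension, and let $K=\Sym(V\otimes U)\otimes\bS^{\mu_\star}U$. The $\gl(U)$-highest weight vectors of weight $\mu$ in $K$ form a copy of $\bS^\rho V$.

Let $v\in\Sym(V\otimes U)$ be a highest weight vector of weight $(\zeta,\zeta)$. Multiplication by $v^{\otimes n}$ on $K^{\otimes n}$ is injective and commutes with $S_n$. It sends $\gl(V)$-highest weight vectors of weight $\nu$ in $(\bS^\rho V)^{\otimes n}$ to those of weight $\nu+n\zeta$ in $(\bS^{\rho+\zeta}V)^{\otimes n}$. Taking $\lambda$-isotypic parts gives \eqref{eq:add}.

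Recall that $a^\nu_{\lambda,\rho}$ equals $a^{\nu'}_{\lambda,\rho'}$ if $|\rho|$ is even, and $a^{\nu'}_{\lambda',\rho'}$ if $|\rho|$ is odd \cite[I.8, Ex.~1]{Mac}. Apply \eqref{eq:add} to the conjugate shapes with $\zeta=\kappa^-$, conjugate back, and apply it again with $\zeta=\kappa^+$. This gives
\[ a^\nu_{\lambda,\rho}\le a^{\nu\oplus n\kappa}_{\lambda^{(1)},\,\rho\oplus\kappa}. \]
Under either hypothesis in (ii), the partitions $\mu\oplus j\kappa$ and $\nu\oplus nj\kappa$ are $\kappa$-large. Lemma~\ref{lem:wt} then gives $(\mu\oplus j\kappa)\oplus\kappa=\mu\oplus(j+1)\kappa$, and likewise for $\nu$. So the last inequality compares consecutive terms.
\end{proof}

\begin{example}\label{ex:inner}
Take $\kappa=((1),(1^3))$, $\rho=(2)$, $\nu=(1^4)$ and $n=2$. For $j=1$ the two shapes are $(3,2,1)$ and $(3^3,1^3)$. By the Littlewood--Richardson rule, $s_{(3^3,1^3)}$ occurs in $s_{(3,2,1)}^2$, so this term is positive for some $\lambda\vdash2$. For $j=2$ the shapes are $(4,3,3)$ and $(5^3,1^5)$. The second has more than six rows, so this term is zero.
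\end{example}

\section{Proof of Theorem~\ref{thm:limit}}\label{sec:limit}

We first give an exact formula for each term, and then use vertex operators, as in \cite{CT}, to remove the two rows that grow. Let $\lambda^*$ be $\lambda$ or $\lambda'$ according as $p$ is even or odd.

\begin{lemma}\label{lem:exact}
Let $0\le l\le m$, let $p,\lambda,\nu,\eta$ be as in Theorem~\ref{thm:limit}, and put $\gamma=((\nu_1-p)_+,(\nu_2-p)_+,\dotsc)$. Then
\[ a^\nu_{\lambda,(m)}=\big\langle s_{\lambda^*}[G]\,H[-XZ],\ s_\gamma[X]\,s_\eta[Z]\big\rangle,\qquad\text{where }G:=\sum_{k\ge0}h_{l+k}[X]\,h_k[Z]. \]
\end{lemma}

\begin{proof}
This is immediate if $p=0$, so assume $\ell(\nu)\le n$. The permutation matrices act on the $(l^n)$-weight space of any rational $\mathrm{GL}_n$-module. Regard $X$ and $Z$ also as vector spaces. The $(l^n)$-weight space of $\Sym(\C^n\otimes X)\otimes\Sym((\C^n)^*\otimes Z)$ is
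\[ \Big(\bigoplus_k\Sym^{l+k}X\otimes\Sym^kZ\Big)^{\otimes n}, \]
with $S_n$ permuting the factors. By the Cauchy formula, the Specht module labelled by $\lambda$ therefore has multiplicity $\langle s_\lambda[G],s_\phi[X]s_\chi[Z]\rangle$ in the $(l^n)$-weight space of $\bS^\phi\C^n\otimes\bS^\chi(\C^n)^*$.

Taking $\chi=\emptyset$, and $m$ in place of $l$, we recover Gay's theorem \cite{Gay} that $a^\nu_{\lambda,(m)}$ is the multiplicity of $\lambda$ in the $(m^n)$-weight space of $\bS^\nu\C^n$. Equivalently, it is the multiplicity of $\lambda^*$ in the $(l^n)$-weight space of $\bS^\nu\C^n\otimes\det^{-p}$.

This last module has highest weight $(\gamma_1,\gamma_2,\dotsc,-\eta_2,-\eta_1)$. By Koike's formula \cite{Koi}, its character at $g$ is $\sum_\zeta(-1)^{|\zeta|}s_{\gamma/\zeta}(g)\,s_{\eta/\zeta'}(g^{-1})$. The lemma follows because $H[-XZ]=\sum_\zeta(-1)^{|\zeta|}s_\zeta[X]s_{\zeta'}[Z]$.
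\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
For $a\ge\phi_1$, Bernstein's formula \cite[I.5, Ex.~29]{Mac} says that $s_{(a,\phi)}[X]$ is the coefficient of $q^{a+|\phi|}$ in $H[qX]\,s_\phi[qX-1]$. Taking adjoints gives
\[ \langle f,s_{(a,\phi)}\rangle=\langle f[X+1]\,H[-X],s_\phi\rangle \]
for $f$ homogeneous of degree $a+|\phi|$.

Apply this in Lemma~\ref{lem:exact} to the coefficient of $s_\eta[Z]$, which is homogeneous in $X$ of degree $ln+|\eta|=|\gamma|$. Substituting $X+1$ for $X$ turns $G$ into $1+T+Q$, so
\[ a^\nu_{\lambda,(m)}=\big\langle s_{\lambda^*}[1+T+Q]\,H[-T],\ s_\theta[X]\,s_\eta[Z]\big\rangle. \]
Passing to the $j$th term replaces $n$ by $n+j$ and leaves $\theta,\eta,\xi$ unchanged. Bernstein's formula, now applied to $\lambda^*$, shows that the $j$th term is the coefficient of $q^{n+j}$ in $P(q)/(1-q)$, where
\[ P(q):=\big\langle H[q(T+Q)]\,H[-T]\,s_\xi[q(1+T+Q)-1],\ s_\theta[X]\,s_\eta[Z]\big\rangle. \]

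To bound the degree of $P$, rewrite the first argument as
\[ H[qX]\cdot H[qZ]\cdot\sum_{i_3}q^{i_3}\,s_{\xi/(i_3)}[q(T+Q)-1]\cdot H[q(XZ+Q)]\cdot H[-T]. \]
Consider a contribution to $P$ taking $q^{i_1}$ from $H[qX]$, $q^{i_2}$ from $H[qZ]$, $q^{i_4}$ from the skew Schur function and $q^{i_5}$ from $H[q(XZ+Q)]$. Pieri's rule gives $i_1\le\theta_1$, $i_2\le\eta_1$ and $i_3\le\xi_1$, and clearly $i_3+i_4\le|\xi|$. All terms of $T+Q$ have degree at least $1$, and all terms of $XZ+Q$ have degree at least $2$. So $i_1+i_2+i_4+2i_5\le|\theta|+|\eta|$. Adding these five inequalities gives
\[ 2(i_1+\dots+i_5)\le|\theta|+|\eta|+|\xi|+\theta_1+\eta_1+\xi_1. \]
Thus $P$ is a polynomial of degree at most $D$. Every term with $n+j\ge D$ therefore equals $P(1)$, which is the stated limit.

Now suppose that each of $\theta,\eta,\xi$ has at most one row. Equality above forces $(i_1,\dotsc,i_5)=(\theta_1,\eta_1,\xi_1,0,0)$, so $q^D$ has coefficient $1$ in $P$. If also $n=D-1$, then $a^\nu_{\lambda,(m)}$ is one less than the limit. This happens for every $b\ge2$ on taking $n=2b$, $\lambda^*=(b,b)$ and
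\[ \nu=\begin{cases}(p^n)+(ln-b-1,\,b+1)&\text{if }l\ge2,\\ (p+b+1,\,p+b,\,p^{n-3},\,p-1)&\text{if }l=1\text{ and }p\ge1.\end{cases}\qedhere \]
\end{proof}

\begin{remark}\label{rmk:zero}
When $l=0$ the partition $\gamma$ does not grow, and we omit the substitution of $X+1$ for $X$. The same argument gives the same formula for the limit, with $\theta=\gamma$, $T=XZ$ and $Q=\sum_{k\ge2}h_k[X]h_k[Z]$. The limit is reached once $n+j\ge|\eta|+\xi_1$. This case, like $l=m$, also falls under Brion's theorem \cite{Bri}. The bound $D$ has the same form as one for Kronecker coefficients in \cite{BOR}.
\end{remark}

\section{Proof of Theorem~\ref{thm:class}}\label{sec:class}

We keep the notation of Section~\ref{sec:prelims}, and write $a_j$ for the $j$th term of $\sa^\kappa_{\pi,\rho}(\sigma,\tau)$. We have $E_0=(W_1\otimes U_1)\oplus(W_0\otimes U_0)$, and $W_i$ has character $F_i$. So by the Cauchy formula,
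\[ B:=\bigoplus_{j\ge0}\Sym(E_0)^{\fn_0}[jd] \]
is a graded integral domain with $\dim B_j=b_j$. The difficulty is that $\fg_1$ need not kill $B$, so $B$ need not act on $M^\fn$. We get around this in three steps:
\begin{itemize}
\item[(a)] $(b_j)$ bounds every sequence from above (Lemma~\ref{lem:upper});
\item[(b)] $(b_j)$ bounds some sequence from below (Lemma~\ref{lem:lower});
\item[(c)] multiplication by an element of $B$, followed by orthogonal projection onto $M^\fn$, is injective for large $j$ (Proposition~\ref{prop:inj}).
\end{itemize}

\begin{lemma}\label{lem:upper}
There are integers $j_1,\dotsc,j_s$ such that $a_j\le\sum_ib_{j-j_i}$ for all $j\ge L$, where $b_j:=0$ for $j<0$.
\end{lemma}

\begin{proof}
We argue as in \cite{SS}. The space $M$ is a finitely generated $\Sym(E_0)$-module, equivariant for the reductive group with Lie algebra $\fg_0$. Hence $\Sym(E_0)^{\fn_0}$ is a finitely generated algebra, and $M^{\fn_0}$ is a finitely generated module over it; see \cite{Gro}.

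The kernel of the character $d$ of the diagonal torus is a reductive group, and its ring of invariants in $\Sym(E_0)^{\fn_0}$ is $B$. So the isotypic component $\bigoplus_{j\in\mathbb Z}M^{\fn_0}[\omega+jd]$ is a finitely generated $B$-module. Let $j_1,\dotsc,j_s$ be the degrees of a set of homogeneous generators, and use Lemma~\ref{lem:model} together with $M^\fn\subseteq M^{\fn_0}$.
\end{proof}

By the PBW theorem, a finite-dimensional simple $\fg$-module of highest weight $\omega'$ is a quotient, as a $\fg_0$-module, of $\bigwedge\fg_{-1}\otimes L_0(\omega')$. Here $L_0(\omega')$ is the simple $\fg_0$-module of that highest weight. It follows that
\begin{equation}\label{eq:kac}
L_0(\omega'')\text{ occurs in such a module at most }\dim\big(\textstyle\bigwedge\fg_{-1}\big)[\omega''-\omega']\text{ times.}
\end{equation}

\begin{lemma}\label{lem:lower}
If $(b_j)$ is unbounded, then so is $\sa^\kappa_{\pi,\rho}(\nu,\lambda)$ for some partitions $\nu,\lambda$. The same holds with `not eventually zero' in place of `unbounded'.
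\end{lemma}

\begin{proof}
Fix $N=L$. By \eqref{eq:kac},
\[ b_j\le\dim A^{\fn_0}[jd]\le\sum_\chi\dim A^\fn[jd+\chi], \]
where $\chi$ runs over the finitely many weights of $\bigwedge\fg_1$, with multiplicity. So for some $\chi$ the sequence $(\dim A^\fn[jd+\chi])_j$ has the property in question. Choose $j_0$ with $A^\fn[j_0d+\chi]\ne0$. Then $j_0d+\chi=(\wt_p(\nu),\wt_r(\lambda))$ for some partitions $\nu,\lambda$. By Lemma~\ref{lem:model}, the $j$th term of $\sa^\kappa_{\pi,\rho}(\nu,\lambda)$ is $\dim A^\fn[(j_0+j)d+\chi]$ for $j\ge L$.
\end{proof}

For step (c) we need a Hermitian inner product on $M$. Declare the bases of $V$ and $U$ orthonormal. This gives inner products on their tensor powers, and hence on $E$, $\bS^\alpha V$ and $\bS^\beta U$. Choose orthonormal bases $(z_i)$ of $E_0$ and $(\psi_h)$ of $E_1$ consisting of weight vectors. Give $A$ the inner product in which monomials are orthogonal and $\|z^I\psi^K\|^2=I!$. Multiplication by a variable is then adjoint to differentiation by it.

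On each of these modules, and so on $M$, the adjoint $e^*$ of a matrix unit $e$ is the transposed matrix unit. In particular $M$ is an orthogonal direct sum of simple modules. Below, $\sum_e$ runs over the matrix units in $\fg_1$. The next lemma is a Casimir computation of the kind familiar from Kostant's Laplacian.

\begin{lemma}\label{lem:gap}
Let $j\ge L$, and let $w\in M^{\fn_0}[\omega+jd]$ be orthogonal to $M^\fn$. Then
\[ \sum_e\|ew\|^2\ge(j-L+2)\|w\|^2. \]
\end{lemma}

\begin{proof}
We may assume that $w$ lies in a simple summand $\bS^\nu V\otimes\bS^\lambda U$, whose highest weight must differ from $\omega+jd$. Write $\sum_ee^*e=\Delta_V+\Delta_U$. Both summands are positive semidefinite. The arguments for $V$ and $U$ are the same, so suppose that
\[ (\phi\mid\chi):=\wt_p(\gamma)+j\kappa\quad\text{differs from}\quad(\tilde\phi\mid\tilde\chi):=\wt_p(\nu). \]
By \eqref{eq:kac} we have $p\ge1$, $\phi\subseteq\tilde\phi$, $\tilde\chi\subseteq\chi$ and $|\tilde\phi/\phi|=|\chi/\tilde\chi|\ge1$.

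Let $c(\cdot)$ denote the sum of the contents of the boxes of a shape, and put $n=|\nu|$. Consider the Casimir element $\Omega=\sum_{a,b}(-1)^{|b|}E_{ab}E_{ba}$ of $\gl(V)$, where the $E_{ab}$ are the matrix units and $|b|$ is the parity of the basis vector $b$. It acts on $V^{\otimes n}$ as $n(N-p)$ plus twice the sum of all transpositions. It therefore acts on $\bS^\nu V$ as $n(N-p)+2c(\nu)$.

We compute $\Omega w$ a second time. The terms with $a,b$ both even act on $w$ as $N|\chi|+2c(\chi)$. Those with $a,b$ both odd act as $-p|\phi|-2c(\phi)$. The remaining terms sum to $\sum(ee^*-e^*e)$, over the matrix units $e\in\fg_1\cap\gl(V)$, and this acts as $N|\phi|+p|\chi|-2\Delta_V$. Since $c(\nu)=c(\tilde\chi)+p|\tilde\chi|-c(\tilde\phi)$, comparing the two computations shows that $\Delta_V$ acts on $w$ as the scalar
\[ c(\chi/\tilde\chi)+p\,|\chi/\tilde\chi|+c(\tilde\phi/\phi). \]

A box of $\chi$ has content at least $1-\ell(\chi)$, and a box of $\tilde\phi/\phi$ has content at least $\phi_p+1-p$. So the scalar is at least $|\chi/\tilde\chi|\,(\phi_p-\ell(\chi)+2)$. Finally, $\phi_p\ge\gamma'_p+j$ and $\ell(\chi)\le\gamma'_p+L$, which gives the bound.
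\end{proof}

\begin{proposition}\label{prop:inj}
Suppose that $k\ge1$ and $b_k>0$. There is a $J$, depending only on $\rho,\kappa,\pi$ and $k$, such that $a_j\le a_{j+k}$ for all $j\ge J$.
\end{proposition}

\begin{proof}
Choose a non-zero $t\in B_k$ for $N=L$. It remains in $B_k$ when $N$ is increased.

For $f\in\Sym(E_0)$, write $f^*$ for the adjoint of multiplication by $f$. Leibniz's rule gives the operator identity $f^*f=\sum_I\frac1{I!}(\partial^If)(\partial^If)^*$, where $\partial_i=\partial/\partial z_i$. Hence for $v\in M$ we have the identity of Reznick \cite{Rez},
\[ \|fv\|^2=\sum_I\frac1{I!}\|(\partial^If)^*v\|^2. \]
Applying it to each $\partial_it$, and then to $t$, we obtain
\begin{equation}\label{eq:rez}
\sum_i\|(\partial_it)v\|^2=\sum_I\frac{|I|}{I!}\|(\partial^It)^*v\|^2\le(\deg t)\|tv\|^2.
\end{equation}

Now let $v\in M^\fn[\omega+jd]$, so that $tv\in M^{\fn_0}[\omega+(j+k)d]$. If $e\in\fg_1$ is a matrix unit with $ez_i=\sum_he_{hi}\psi_h$, then
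\[ e(tv)=e(t)\,v=\sum_{h,i}e_{hi}\,\psi_h\,(\partial_it)\,v. \]
Multiplication by $\psi_h$ has norm at most $1$. So \eqref{eq:rez} gives
\[ \sum_e\|e(tv)\|^2\le C\|tv\|^2,\qquad\text{where } C:=(\deg t)\sum_e\Big(\sum_{h,i}|e_{hi}|\Big)^2. \]
In forming $C$ we need only the variables and matrix units present when $N=L$, since the other matrix units in $\fg_1$ kill $t$. Thus $C$ is independent of $N$, $\sigma$ and $\tau$.

Let $j\ge J:=L+\lceil C\rceil$. If $tv$ is orthogonal to $M^\fn$, then Lemma~\ref{lem:gap} forces $tv=0$, and so $v=0$. Hence multiplication by $t$, followed by orthogonal projection, embeds $M^\fn[\omega+jd]$ in $M^\fn[\omega+(j+k)d]$. Now apply Lemma~\ref{lem:model}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Part (i) follows from Lemma~\ref{lem:upper}, and part (iv) is Proposition~\ref{prop:inj} with $k=1$.

In (ii), each sequence is bounded by Lemma~\ref{lem:upper}, and is eventually weakly increasing along each residue class modulo $k$ by Proposition~\ref{prop:inj}. It is therefore eventually constant on each class. As $B$ is a domain, $b_{ik}=1$ for all $i$, and Lemma~\ref{lem:lower} gives a sequence which is not eventually zero.

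In (iii), take linearly independent $f,g\in B_j$. Then $f^i,f^{i-1}g,\dotsc,g^i$ are linearly independent, because $B$ is a domain and binary forms over $\C$ split into linear factors. So $b_{ij}\ge i+1$, and Lemma~\ref{lem:lower} applies.

Finally, if $b_1>0$ then $b_j\ge1$ for all $j$, so the last assertion follows from (ii) and (iii).
\end{proof}

\section{Examples and open questions}\label{sec:qs}

For a maximal signed weight, the determinant $t$ of Section~\ref{sec:mono} lies in $B_1$. So the sequences attached to a maximal tableau family always increase weakly, and they all stabilise exactly when $b_j=1$ for all $j$. For these sequences, this answers \cite[Question 4.3]{LO2}. The condition is not automatic.

\begin{example}
Let $\rho=(2,1)$ and $R=4$, and write tableaux row by row. The tableaux $11/2$, $12/2$ and $11/3$, together with either $12/3$ or $13/2$, form two families of weight $(6,4,2)$. This weight is maximal. Indeed, four distinct tableaux with entries at most $3$ contain at most six entries equal to $1$, and at most ten entries less than $3$. Hence $b_1=2$, and $a^{(6j,4j,2j)}_{(j^4),(2,1)}\ge j+1$.
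\end{example}

Theorem~\ref{thm:PW}(i) might suggest that $b_1>0$ forces monotonicity from the first term, at least for large partitions. This is false, even in a stable direction.

\begin{example}\label{ex:dip}
Let $\rho=(5)$, $\kappa=((2,1^4),(4))$ and $\pi=(\emptyset,(2))$. Take $X$ to be one variable and $Y$ to be five. Then $b_j$ is the multiplicity of $s_{(2j,j^4)}$ in
\[ \sum_{a+2c=3j,\ a+c\le2j}(h_a\circ s_{(1^2)})\,s_{(c^4)}. \]
The constraints give $c\ge j$, while $(c^4)\subseteq(2j,j^4)$ gives $c\le j$. So $b_j=\langle h_j\circ s_{(1^2)},h_j^2\rangle=1$ for all $j$. This direction is therefore stable, and it is not one of those in \cite{PW} or \cite{SS}.

The partition $(5)$ is $\kappa$-large. Nevertheless, $\sa^\kappa_{\pi,\rho}((5),(1))$ begins with $a^{(5)}_{(1),(5)}=1$, followed by
\[ a^{(9,5,1)}_{(3),(5)}=a^{(8,4)}_{(1^3),(4)}=0. \]
The first equality is Lemma~\ref{lem:exact} with $p=1$. The second holds because $\bigwedge^3\Sym^4\C^2=\bS^{(9,3)}\C^2\oplus\bS^{(7,5)}\C^2$.
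\end{example}

\begin{question}
For which directions with $b_1>0$ is $\sa^\kappa_{\pi,\rho}(\sigma,\tau)$ weakly increasing from its first term, for all $\sigma$ and $\tau$?
\end{question}

Periods greater than $1$ do occur in Theorem~\ref{thm:class}(ii): for instance, $a^{(j,j)}_{(j),(2)}$ is $1$ for even $j$ and $0$ for odd $j$. When $b_1=0$, our argument bounds the period but does not determine it.

\begin{question}
In Theorem~\ref{thm:class}\textup{(ii)} with $b_1=0$, what is the least common eventual period of the sequences $\sa^\kappa_{\pi,\rho}(\sigma,\tau)$?
\end{question}

\end{document}
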